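\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\C}{\mathcal C}
\newcommand{\Lie}{\mathscr L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Emb}{Emb}

\begin{document}

\title{Generic non-degeneracy of Einstein manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

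\begin{abstract}
An Einstein metric on a compact manifold induces a conformal class and a mean curvature on the boundary. We prove that, in every dimension at least four and for every Einstein constant, these data are local coordinates on an open dense subset of the moduli space. No condition on the topology or on the geometry of the boundary is needed. We also compute the kernel of the linearized problem for a generic domain in an arbitrary Einstein manifold, and we show that in dimension three some topological condition is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Einstein metrics on a compact manifold with boundary come in infinite-dimensional families, and one would like to parametrize them by boundary data. The induced metric does not give an elliptic problem. M.~Anderson \cite{An08} found that its conformal class, together with the mean curvature, does. Ellipticity still allows the linearized problem a finite-dimensional kernel, and the round ball has one. This paper is about whether the kernel disappears generically.

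Let $\Omega$ be a compact connected manifold of dimension $n\ge3$ with nonempty smooth boundary $\Sigma$, which may be disconnected. Fix $\Lambda\in\mathbb R$, $k\ge2$ and $\alpha\in(0,1)$. We use the notation of \cite{AH}. Thus $\mathcal M^{k,\alpha}_\Lambda(\Omega)$ is the set of $\C^{k,\alpha}$ metrics with $\Ric_g=(n-1)\Lambda g$, the group $\mathscr D^{k+1,\alpha}(\Omega)$ consists of the diffeomorphisms fixing $\Sigma$ pointwise, and $\mathcal S_1^{k,\alpha}(\Sigma)$ is the Banach manifold of conformal classes on $\Sigma$. The \emph{boundary map} is
\[
\Pi:\mathcal M^{k,\alpha}_\Lambda(\Omega)/\mathscr D^{k+1,\alpha}(\Omega)\to\mathcal S_1^{k,\alpha}(\Sigma)\times\C^{k-1,\alpha}(\Sigma),\qquad \Pi(g)=([g^\intercal],H_g).
\]
We call $\Pi$ a \emph{local diffeomorphism} at $g$ if it maps an open neighborhood of the class of $g$ homeomorphically onto an open set, and the inverse is induced by a smooth family of Einstein metrics.

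Except in Theorem~\ref{th:holder} and the appendix, $\C^{k,\alpha}$ denotes the closure of the smooth tensors in the H\"older norm. This is the space in which a metric is the limit of its restrictions to interior domains. The density arguments of \cite{AH} also use such restrictions, starting from a smooth metric.

When $\pi_1(\Omega,\Sigma)=0$, Anderson \cite{An08} proved that the moduli space is a Banach manifold and that $\Pi$ is Fredholm of index zero. He conjectured that $\Pi$ is generically regular when $n=3$; see \cite[Conjecture 1]{AH}. Z.~An and L.-H.~Huang \cite{AH} confirmed this by showing that $\Pi$ is a local diffeomorphism on an open dense set. For $n\ge4$ their results assume, besides $\pi_1(\Omega,\Sigma)=0$, that the operator $-\Delta_\Sigma-\frac1{n-2}R_\Sigma$ is positive, in a plain or an $H$-weighted sense, on functions orthogonal to $H$. Under such a hypothesis they obtain a generic local diffeomorphism for $\Lambda=0$. For $\Lambda<0$ they also assume mean convexity, and they obtain generic regularity only when the Einstein constant is allowed to vary. They leave the case $\Lambda>0$ open.

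Our main result removes all of these restrictions, including the topological one.

\begin{Theorem}\label{th:main}
Let $\Omega$ be any compact connected manifold of dimension $n\ge4$ with nonempty boundary. For every $\Lambda\in\mathbb R$, the boundary map $\Pi$ is a local diffeomorphism on an open dense subset of $\mathcal M^{k,\alpha}_\Lambda(\Omega)/\mathscr D^{k+1,\alpha}(\Omega)$.
\end{Theorem}

In particular, the image of $\Pi$ lies in the closure of its interior, and an open dense part of the moduli space is a Banach manifold. Anderson asked whether the manifold structure survives without the condition on $\pi_1$. He noted that, for connected $\Sigma$, it does near metrics without local Killing fields, which he described as generic \cite[Remark 2.6]{An08}.

The next theorem determines exactly what can be achieved by moving the boundary inside a fixed Einstein manifold. For a smooth Einstein metric $g$ on $\Omega$, let $\mathcal N(g)$ be the space of smooth solutions of the linearized Einstein equation that preserve $([g^\intercal],H_g)$ to first order, modulo the tensors $\Lie_Xg$ with $X|_\Sigma=0$. Let $\mathfrak k$ be the sheaf of local Killing fields on $\Int\Omega$.

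\begin{Theorem}\label{th:domain}
Let $(M,g)$ be an Einstein manifold without boundary, of dimension $n\ge3$. For $F$ in an open dense subset of the space $\Emb(\Omega,M)$ of smooth embeddings,
\[
\mathcal N(F^*g)\cong H^1_c(\Int\Omega;\mathfrak k).
\]
If $\pi_1(\Omega,\Sigma)=0$, or if $g$ has no nonzero local Killing fields, then this space is zero and $\Pi$ is a local diffeomorphism at $F^*g$ for all such $F$.
\end{Theorem}

The cohomology group injects into $\mathcal N(F^*g)$ for every $F$, so the theorem is optimal. It is nonzero for a Euclidean spherical shell, and therefore Theorem~\ref{th:main} cannot be proved by moving the boundary alone. For $n=3$, Theorem~\ref{th:domain} recovers the result of An and Huang. In that dimension Theorem~\ref{th:main} is false.

\begin{Theorem}\label{th:three}
Let $\Omega=S^2\times[0,1]$. For every $\Lambda$, there is no nonempty open subset of the moduli space on which $\Pi$ is injective.
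\end{Theorem}

In the ordinary H\"older spaces, the proof of Theorem~\ref{th:main} gives an open set that is dense for the $\C^{k,\alpha'}$ norm for every $\alpha'<\alpha$. We prove density for the $\C^{k,\alpha}$ norm itself only where Anderson's manifold theorem is available.

\begin{Theorem}\label{th:holder}
If $n\ge4$, $k\ge5$ and $\pi_1(\Omega,\Sigma)=0$, then Theorem~\ref{th:main} also holds in the ordinary H\"older spaces.
\end{Theorem}

\subsection{The main ideas and organization of the paper}

Section~\ref{se:pre} sets up the linear theory. In Section~\ref{se:cauchy} we identify the solutions with vanishing Cauchy data with $H^1_c(\Int\Omega;\mathfrak k)$.

In Section~\ref{se:domain} we follow An and Huang in moving the boundary with a normal speed $\zeta$, in a range where the dimension of the kernel is constant, and applying a Green-type identity. They choose particular speeds and obtain an integral identity, whose sign is controlled by their boundary hypothesis. We keep $\zeta$ arbitrary and obtain a pointwise identity with no sign, which we then differentiate a second time. If a kernel element $h$ has $h^\intercal=ug^\intercal$, the coefficient of $\nabla^2\zeta$ in the result has trace proportional to $Hu^2$. Rapidly oscillating speeds, a device we take from D.~Henry \cite{He}, force this coefficient to vanish. It follows that the Cauchy data of $h$ vanish, which gives Theorem~\ref{th:domain}.

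Solutions with vanishing Cauchy data also form the cokernel of the gauged Einstein operator, so the moduli space may be singular where they exist. To second order it is cut out by quadratic forms, analogous to the Taub integrals in the theory of linearization stability \cite{AMM}. In Section~\ref{se:obstruction} we use a Runge approximation theorem, proved by the duality method of Lax and Malgrange \cite{Lax,Mal}, to show that these forms have infinite index when $n\ge4$. This produces nearby Einstein metrics without cokernel and proves Theorem~\ref{th:main}. Theorem~\ref{th:three} is proved in Section~\ref{se:example}, and Theorem~\ref{th:holder} in the appendix by an independent argument.

\section{Green-type identity and harmonic gauge}\label{se:pre}

\subsection{The linearized problem}

Put $m=n-1$ and $\lambda=m\Lambda$. Let $g$ be a smooth metric on $\Omega$ with $\Ric_g=\lambda g$. A prime denotes linearization at $g$. On $\Sigma$ we write $\gamma=g^\intercal$ for the induced metric, $\nu$ for the outward unit normal, $S=\nabla\nu$ for the shape operator, $A$ for the second fundamental form, $H=\tr S$, and $R_\Sigma$ for the scalar curvature of $\gamma$. A circle denotes the trace-free part on $\Sigma$. The Gauss equation is
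\begin{equation}\label{eq:gauss}
R_\Sigma=H^2-|A|^2+m(m-1)\Lambda .
\end{equation}
For any metric, Einstein or not, and any vector field $V$ equal to $f\nu$ on $\Sigma$,
\begin{equation}\label{eq:normal}
(\Lie_Vg)^\intercal=2fA,\qquad S'(\Lie_Vg)=-\nabla^2_\Sigma f-f\big(S^2+\Rm(\cdot,\nu)\nu\big).
\end{equation}

For a symmetric $2$-tensor $h$ and a vector field $X$, set
\begin{gather*}
\hat h=h-\tfrac12(\tr h)g,\qquad \beta h=-\Div\hat h,\qquad \mathcal DX=\tfrac12\Lie_Xg,\\
Kh=\Ric'(h)-\lambda h,\qquad Ph=-\widehat{Kh},\qquad L=K+\mathcal D\beta .
\end{gather*}
The map $h\mapsto\hat h$ is invertible because $n\ge3$. The operator $P$ is formally self-adjoint, $L$ has principal part $-\frac12\Delta$, and
\[
K\mathcal D=0,\qquad \beta K=0,\qquad \beta\mathcal D=-\tfrac12(\Delta+\lambda).
\]
We call $h$ a \emph{solution} if $Ph=0$, and write $\cZ$ for the space of solutions that are smooth on $\Omega$. The solutions $\Lie_Xg$ with $X$ smooth and $X|_\Sigma=0$ are called \emph{trivial}. Adding one to $h$ changes neither $h^\intercal$ nor $A'(h)$. Define
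\[
\Pi'h=\big((h^\intercal)^\circ,H'(h)\big),\qquad
Q(h)=\Big(\big(A'(h)+(\tfrac12-\tfrac1m)(\tr h^\intercal)A\big)^\circ,\ \tfrac{m-1}{m}\tr h^\intercal\Big).
\]
The symmetry of the second variation of the Einstein--Hilbert functional gives the Green-type identity \cite[Corollary 2.5]{AH}: for all $h,w\in\C^2(\Omega)$,
\begin{equation}\label{eq:green}
\int_\Omega\langle Ph,w\rangle-\langle Pw,h\rangle=\int_\Sigma\langle Q(h),\Pi'w\rangle-\langle Q(w),\Pi'h\rangle .
\end{equation}

If $h\in\cZ$ and $\Pi'h=0$, we write
\[
h^\intercal=u\gamma,\qquad B=S'(h).
\]
Then $B$ is trace-free, and it equals $A'(h)-uA$ after lowering an index. Hence
\begin{equation}\label{eq:Q}
Q(h)=\big(B+\tfrac m2u\mathring A,\ (m-1)u\big).
\end{equation}
So $Q(h)=0$ exactly when $h$ satisfies the \emph{Cauchy boundary condition} $h^\intercal=0$, $A'(h)=0$. Linearizing \eqref{eq:gauss} gives
\begin{equation}\label{eq:lingauss}
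(m-1)\Delta_\Sigma u+R_\Sigma u=2\langle A,B\rangle .
\end{equation}

\subsection{Harmonic gauge and the Fredholm alternative}

We use the following theorem of Anderson (\cite[Section 3]{An08}, \cite[Proposition 3.2]{An10}): \emph{the boundary value problem $h\mapsto(Lh,\beta h|_\Sigma,\Pi'h)$ is elliptic and has Fredholm index zero.} As in \cite{AH}, we work under the no-kernel assumption
\begin{equation}\label{NK}
\text{$\Delta X+\lambda X=0$ in $\Omega$ and $X|_\Sigma=0$ imply $X=0$.}\tag{NK}
\end{equation}
This condition is open, and it holds if $\Lambda\le0$ or if the domain is small. Define
\begin{gather*}
\cX=\{h\in\C^{k,\alpha}(\Omega):\beta h|_\Sigma=0\},\qquad
\cK=\{h\in\cX:Lh=0,\ \Pi'h=0\},\\
\cO=\{z\in\cK:Q(z)=0\},\qquad
\cY=\{h\in\cX:h\perp\cK,\ \Pi'h\in Q(\cK)\},
\end{gather*}
where $\perp$ refers to $L^2$. The spaces $\cO\subset\cK$ are finite-dimensional and consist of smooth tensors. By the Schauder estimates, their dimensions are upper semicontinuous in $g$ for the smooth topology.

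Assume \eqref{NK}. Every $h\in\cZ$ then has a unique trivial modification with $\beta h=0$. Also, if $h\in\cX$ and $\beta Lh=0$, then $\beta h=0$. Consequently $\cK\cong\mathcal N(g)$, and $\cO$ is isomorphic to the space of solutions satisfying the Cauchy boundary condition, modulo trivial ones.

\begin{lemma}\label{le:linear}
Assume \eqref{NK}.
\begin{enumerate}
\item Smooth boundary data orthogonal to $Q(\cK)$ are of the form $\Pi'h$ with $h\in\cZ$.
\item $L$ maps $\cX$ into $\hat\cO^\perp\subset\C^{k-2,\alpha}(\Omega)$, and $L:\cY\to\hat\cO^\perp$ is an isomorphism.
\item Let $\ell$ be a linear functional on smooth tensors that vanishes on $\cZ$ and satisfies $|\ell(h)|\le a\|h\|_{H^2(\Omega)}$. Then $\ell(h)=\int_\Omega\langle v,Ph\rangle$ for some $v$ with $\|v\|_{L^2}\le Ca$, where $C$ depends only on $(\Omega,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h\mapsto\beta h|_\Sigma$ is onto, so $(L,\Pi')$ has index zero on $\cX$. Let $h\in\cX$ and $z\in\cK$. Since $\Div\hat z=0$ and $\beta h|_\Sigma=0$, the tensor $\mathcal D\beta h$ is orthogonal to $\hat z$. By \eqref{eq:green}, the pair $(f,d)=(Lh,\Pi'h)$ satisfies
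\begin{equation}\label{eq:range}
\int_\Omega\langle f,\hat z\rangle=\int_\Sigma\langle Q(z),d\rangle\qquad\text{for all }z\in\cK .
\end{equation}
These are $\dim\cK$ independent conditions, so they characterize the range of $(L,\Pi')$. Taking $f=0$ gives (1). For $f\perp\hat\cO$ there is exactly one $d\in Q(\cK)$ satisfying \eqref{eq:range}, and this gives (2).

For (3), let $h$ be smooth. By \eqref{eq:green} we have $Kh\perp\hat\cO$, so $Lr=Kh$ for some $r\in\cY$, which is smooth. Since $\beta Lr=0$, we have $\beta r=0$, and so $h-r\in\cZ$. By \eqref{eq:range}, any norm of $\Pi'r\in Q(\cK)$ is bounded by a multiple of $\|Kh\|_{L^2}$. As $r\perp\cK$, the $L^2$ elliptic estimate gives $\|r\|_{H^2}\le C\|Ph\|_{L^2}$. Therefore $|\ell(h)|=|\ell(r)|\le Ca\|Ph\|_{L^2}$, and the Riesz representation theorem applies.
\end{proof}

\begin{lemma}\label{le:ift}
If $g$ is smooth, satisfies \eqref{NK}, and has $\cK=0$, then $\Pi$ is a local diffeomorphism at $g$.
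\end{lemma}

\begin{proof}
This is essentially \cite[Proposition 2.12]{AH}. Let $W(\tilde g)$ be the tension field of the identity map $(\Omega,\tilde g)\to(\Omega,g)$. Its linearization at $g$ is $\beta$, so the smooth map
\[
\tilde g\mapsto\big(\Ric_{\tilde g}-\lambda\tilde g+\mathcal D_{\tilde g}W(\tilde g),\ W(\tilde g)|_\Sigma,\ \Pi(\tilde g)\big)
\]
has invertible derivative at $g$. For $\theta$ near $\Pi(g)$, let $g(\theta)$ be the preimage of $(0,0,\theta)$. The Bianchi identity shows that $W=W(g(\theta))$ solves $\Delta W+\Ric(W)=0$ for the metric $g(\theta)$. Since \eqref{NK} is stable under perturbation, $W=0$ and $g(\theta)$ is Einstein.

Conversely, let $\tilde g$ be an Einstein metric near $g$, and extend $g$ smoothly past $\Sigma$. By \eqref{NK} and the implicit function theorem, there is a harmonic map $\phi$ from $(\Omega,\tilde g)$ to this extension that fixes $\Sigma$ and is $\C^{k+1,\alpha}$-close to the identity. Then $\phi\in\mathscr D^{k+1,\alpha}(\Omega)$, the metric $\phi_*\tilde g$ is near $g$, and $W(\phi_*\tilde g)=0$. Hence $\phi_*\tilde g=g(\Pi(\tilde g))$. The quotient map to the moduli space is open, so the lemma follows.
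\end{proof}

We call a smooth Einstein metric \emph{extendable} if $(\Omega,g)$ is a domain in an Einstein manifold without boundary.

\begin{lemma}\label{le:approx}
The condition \eqref{NK} holds for $F^*g$ for an open dense set of $F\in\Emb(\Omega,M)$. Every metric in $\mathcal M^{k,\alpha}_\Lambda(\Omega)$ is a limit of extendable Einstein metrics satisfying \eqref{NK}, and the convergence can be taken smooth if the metric is smooth.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of a smooth vector field on $\Omega$ pointing strictly inward along $\Sigma$. By the min-max principle and unique continuation, every Dirichlet eigenvalue of $-\Delta$ on vector fields over $\psi_t(\Omega)$ is strictly increasing in $t$. So \eqref{NK} fails for only finitely many $t$, which gives the first claim.

If $g\in\mathcal M^{k,\alpha}_\Lambda(\Omega)$, then $\psi_t^*g\to g$. Harmonic coordinates define an analytic structure on $\Int\Omega$, compatible with the given $\C^{k+1,\alpha}$ structure, in which $g$ is analytic \cite{DK}. Approximate $\psi_t:\Omega\to\Int\Omega$ in $\C^{k+1,\alpha}$ by embeddings that are smooth for this structure on the target, and apply the first claim.
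\end{proof}

\section{The Cauchy boundary condition}\label{se:cauchy}

Let $(M,g)$ be Einstein without boundary. A \emph{potential} of a tensor $v\in L^2_{\rm loc}$ on an open set is a vector field $X\in H^1_{\rm loc}$ with $\Lie_Xg=v$ there. On a connected set two potentials differ by a Killing field, so a potential is determined by any of its germs. Where $v$ is smooth, so is $X$, and
\begin{equation}\label{eq:transport}
\nabla_i\nabla_jX_l=(\Rm*X)_{ijl}+\tfrac12(\nabla_iv_{jl}+\nabla_jv_{il}-\nabla_lv_{ij}).
\end{equation}
Thus $(X,\nabla X)$ solves a linear ordinary differential equation along each curve. In particular, if $v$ is smooth up to the boundary of a smooth domain, so is $X$.

The following lemma extends Nomizu's theorem on Killing fields \cite{No}. It and Proposition~\ref{pr:cauchy} are variants of arguments in \cite{An08} and \cite[Proposition 3.3]{AH}. See \cite{Le} for a cohomological treatment of the Cauchy boundary condition in a more general setting.

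\begin{lemma}\label{le:continue}
Let $v\in L^2_{\rm loc}(V)$ be a weak solution of $Pv=0$ on an open set $V\subset M$. Every germ of a potential of $v$ can be continued along every path in $V$, and the result depends only on the homotopy class of the path. In particular, if $V$ is connected and simply connected and $v$ vanishes on a nonempty open subset, then $v$ has a potential on $V$.
\end{lemma}

\begin{proof}
On a small ball $U$ in an analytic chart, solve $\beta(v+\Lie_Yg)=0$ with $Y\in H^1_0(U)$. Then $v+\Lie_Yg$ lies in the kernel of $L$, so it is analytic. We may therefore assume that $v$ is analytic on $U$. Given a potential near $x\in U$, integrate \eqref{eq:transport} along the segments issuing from $x$. The result is an analytic vector field $X$ on $U$ that extends the given germ. The identity $\Lie_Xg=v$ holds near $x$, hence on $U$. The monodromy theorem now gives the lemma.
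\end{proof}

Let $g$ be extendable. We shrink $M$ so that it is the union of $\Omega$ and an exterior collar. Tensors on $\Omega$ are extended to $M$ by zero when convenient.

\begin{proposition}\label{pr:cauchy}
Let $g$ be extendable.
\begin{enumerate}
\item A solution $z\in\cZ$ satisfying the Cauchy boundary condition differs by a trivial solution from one with compact support in $\Int\Omega$.
\item Such solutions, modulo trivial ones, form a space isomorphic to $H^1_c(\Int\Omega;\mathfrak k)$.
\item Let $z\in\cZ$ be nontrivial with compact support in $\Int\Omega$. Then there are two paths from $M\setminus\Omega$ to a common point of $\Int\Omega$ along which the zero potential of $z$ continues to different germs. In particular, no such $z$ exists if $\pi_1(\Omega,\Sigma)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:green}, the extension of $z$ by zero is a weak solution on $M$. By Lemma~\ref{le:continue}, near each point of $\Sigma$ it has a unique potential that vanishes outside $\Omega$. These potentials glue to a vector field $X$ near $\Sigma$. It is smooth up to $\Sigma$ from the inside, and it vanishes on $\Sigma$ because it lies in $H^1_{\rm loc}$. Subtracting $\Lie_{\chi X}g$, for a cutoff $\chi$ equal to $1$ near $\Sigma$, proves (1).

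Let $\mathscr V$ be the sheaf of smooth vector fields on $\Int\Omega$, and let $\mathscr G$ be its image under $\mathcal D$. By Lemma~\ref{le:continue}, the compactly supported solutions are exactly the elements of $\Gamma_c(\mathscr G)$. Suppose such a solution equals $\Lie_Xg$ with $X|_\Sigma=0$. Near $\Sigma$, the field $X$ is Killing and vanishes on a hypersurface, so it has compact support. The space in (2) is therefore $\Gamma_c(\mathscr G)/\mathcal D\Gamma_c(\mathscr V)$. This equals $H^1_c(\Int\Omega;\mathfrak k)$, because $0\to\mathfrak k\to\mathscr V\to\mathscr G\to0$ is exact and $\mathscr V$ is fine.

For (3), suppose that at each point all paths from $M\setminus\Omega$ give the same germ. These germs form a potential on $M$ vanishing outside $\Omega$, so $z$ is trivial. Otherwise two paths with a common endpoint give different germs, and we prolong them by a common path into $\Int\Omega$. If $\pi_1(\Omega,\Sigma)=0$, any two paths with a common endpoint are homotopic through paths starting in $M\setminus\Omega$, so they give the same germ.
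\end{proof}

\section{Domain deformations and genericity}\label{se:domain}

The main result of this section is the following.

\begin{proposition}\label{pr:domain}
Let $(M,g)$ be Einstein with $n\ge3$. Let $\mathcal U\subset\Emb(\Omega,M)$ be an open set on which $F^*g$ satisfies \eqref{NK} and $\dim\cK(F^*g)$ is constant. Then $\cK(F^*g)=\cO(F^*g)$ for all $F\in\mathcal U$.
\end{proposition}

Fix $F\in\mathcal U$, identify $\Omega$ with $F(\Omega)$, and let $h\in\cK$. Given $\zeta\in\C^\infty(\Sigma)$, choose a compactly supported vector field $V$ on $M$ equal to $\zeta\nu$ on $\Sigma$. Let $\psi_t$ be its flow, and put $g_t=\psi_t^*g|_\Omega$. The kernels of a smooth family of Fredholm operators form a smooth bundle when their dimension is constant. Hence $h$ extends to a smooth family $h_t\in\cK(g_t)$. Let $u_t$ and $B_t$ be the corresponding boundary quantities, with $B_t$ regarded as an endomorphism. A dot denotes $\frac{d}{dt}\big|_{t=0}$. In the rest of this section, $\nabla$ and $\Delta$ applied to functions on $\Sigma$ are those of $\gamma$.

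\subsection{The first variation}

\begin{lemma}\label{le:w}
There is $w\in\cZ$ such that
\begin{align}
w^\intercal&=\dot u\gamma-2\zeta(B+uA),\label{eq:w1}\\
H'(w)&=\zeta\Delta u+\tfrac{m+2}2\langle\nabla u,\nabla\zeta\rangle+\zeta u(|A|^2+\lambda)+2\zeta\langle A,B\rangle .\label{eq:w2}
\end{align}
Moreover, the family $h_t$ can be chosen so that, with $C$ independent of $\zeta$,
\begin{equation}\label{eq:est}
\|\dot u\|_{\C^{2,\alpha}(\Sigma)}+\|\dot B\|_{\C^{1,\alpha}(\Sigma)}\le C\|\zeta\|_{\C^{2,\alpha}(\Sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $g^\epsilon=g+\epsilon h$, so that $\gamma^\epsilon=(1+\epsilon u)\gamma$. Choose a smooth family of vector fields $V^\epsilon$ on $\Omega$ with $V^0=V$ and
\[
V^\epsilon=f^\epsilon\nu^\epsilon\ \text{ on }\Sigma,\qquad f^\epsilon=(1+\epsilon u)\zeta,
\]
where $\nu^\epsilon$ is the unit normal of $g^\epsilon$. Define $w=\dot h-\partial_\epsilon|_0\,\Lie_{V^\epsilon}g^\epsilon$. For any quantity $G$ depending smoothly on the metric, we have
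\begin{equation}\label{eq:chain}
\partial_t|_0\,G'_{g_t}(h_t)=G'(w)+\partial_\epsilon|_0\,G'_{g^\epsilon}(\Lie_{V^\epsilon}g^\epsilon),
\end{equation}
because both sides equal $G''(\Lie_Vg,h)+G'(\dot h)$.

Take $G(g)=\Ric_g-\lambda g$. The left side of \eqref{eq:chain} vanishes, and $G'_{g^\epsilon}(\Lie_{V^\epsilon}g^\epsilon)=\Lie_{V^\epsilon}G(g^\epsilon)=O(\epsilon^2)$. Hence $w\in\cZ$.

Take $G(g)=g^\intercal$. By \eqref{eq:normal}, the left side is $\partial_t|_0(u_t\gamma_t)=\dot u\gamma+2u\zeta A$. The last term is $\partial_\epsilon|_0(2f^\epsilon A^\epsilon)=2\zeta(2uA+B)$. This gives \eqref{eq:w1}.

Take $G=S$. Then
\begin{equation}\label{eq:Bdot}
\dot B=S'(w)-\partial_\epsilon|_0\Big[(\gamma^\epsilon)^{-1}\nabla^2_{\gamma^\epsilon}f^\epsilon+f^\epsilon\big((S^\epsilon)^2+\Rm^\epsilon(\cdot,\nu^\epsilon)\nu^\epsilon\big)\Big].
\end{equation}
The factors $1+\epsilon u$ in $\gamma^\epsilon$ and $f^\epsilon$ cancel in the terms containing two derivatives of $\zeta$. So $\dot B-S'(w)$ is a \emph{first-order} linear differential operator applied to $\zeta$, with smooth coefficients depending only on $g$ and $h$. To take the trace of \eqref{eq:Bdot}, note that $\tr\dot B=0$, that $\Ric_{g^\epsilon}(\nu^\epsilon,\nu^\epsilon)=\lambda+O(\epsilon^2)$, and that
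\[
\partial_\epsilon|_0\,\Delta_{\gamma^\epsilon}f^\epsilon=\Delta(u\zeta)-u\Delta\zeta+\tfrac{m-2}2\langle\nabla u,\nabla\zeta\rangle=\zeta\Delta u+\tfrac{m+2}2\langle\nabla u,\nabla\zeta\rangle .
\]
This gives \eqref{eq:w2}.

Finally, add a trivial solution to $w$ so that $\beta w=0$. Let $\kappa$ be the orthogonal projection of $w$ to $\cK$, and extend it to a smooth family $\kappa_t\in\cK(g_t)$. Replacing $h_t$ by $h_t-t\kappa_t$ replaces $w$ by $w-\kappa$, so we may assume $w\perp\cK$. The Schauder estimate, together with \eqref{eq:w1} and \eqref{eq:w2}, gives
\[
\|w\|_{\C^{2,\alpha}(\Omega)}\le C\|\Pi'w\|_{\C^{2,\alpha}\times\C^{1,\alpha}}\le C\|\zeta\|_{\C^{2,\alpha}} .
\]
Now \eqref{eq:est} follows from the trace of \eqref{eq:w1} and from \eqref{eq:Bdot}.
\end{proof}

\begin{lemma}\label{le:pointwise}
For every $F\in\mathcal U$ and $h\in\cK(F^*g)$, we have pointwise on $\Sigma$
\begin{equation}\label{eq:pointwise}
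|B|^2+2u\langle A,B\rangle+\tfrac{m+2}4\big((m-1)|\nabla u|^2-R_\Sigma u^2\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ and $w$ are solutions and $\Pi'h=0$, the identity \eqref{eq:green} reduces to $\int_\Sigma\langle Q(h),\Pi'w\rangle=0$. By \eqref{eq:Q} and \eqref{eq:w1}, this says
\[
\int_\Sigma-\zeta\big(2|B|^2+(m+2)u\langle A,B\rangle+mu^2|\mathring A|^2\big)+(m-1)uH'(w)=0 .
\]
Insert \eqref{eq:w2} and integrate the term with $\nabla\zeta$ by parts. By \eqref{eq:gauss}, $(m-1)(|A|^2+\lambda)-m|\mathring A|^2=R_\Sigma$. As $\zeta$ is arbitrary, we obtain
\[
-2|B|^2+(m-4)u\langle A,B\rangle+R_\Sigma u^2-\tfrac{m(m-1)}2u\Delta u-\tfrac{(m-1)(m+2)}2|\nabla u|^2=0 .
\]
Eliminating $\Delta u$ by \eqref{eq:lingauss} and dividing by $-2$ gives \eqref{eq:pointwise}.
\end{proof}

\begin{remark}
By \eqref{eq:lingauss}, the left side of \eqref{eq:pointwise} equals
\[
|B|^2-\tfrac{m-2}2u\langle A,B\rangle+\tfrac{(m-1)(m+2)}8\Delta(u^2).
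\]
Its integral is the identity obtained for constant speed in the proof of \cite[Theorem 4.7]{AH}. For nonconstant speeds, the formula there lacks the last term, which comes from linearizing $\Delta\zeta$ in the variation of the mean curvature. We do not use the results of \cite[Sections 4 and 5]{AH}.
\end{remark}

\subsection{The second variation}

\begin{proof}[Proof of Proposition~\ref{pr:domain}]
Choose $h_t$ so that \eqref{eq:est} holds. The identity \eqref{eq:pointwise} holds for $(g_t,h_t)$ for all small $t$, and we differentiate it at $t=0$. By \eqref{eq:normal} and \eqref{eq:gauss}, modulo terms of order zero in $\zeta$,
\[
\dot\gamma\equiv0,\qquad \dot S\equiv-\nabla^2\zeta,\qquad \dot R_\Sigma\equiv-2\langle H\gamma-A,\nabla^2\zeta\rangle .
\]
All other terms in the derivative are linear in $\zeta$, $\dot u$, $\nabla\dot u$ and $\dot B$, with smooth coefficients independent of $\zeta$. Hence \eqref{eq:est} yields
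\begin{equation}\label{eq:Xi}
\big\|\langle\Xi,\nabla^2\zeta\rangle\big\|_{\C^{1}}\le C\|\zeta\|_{\C^{2,\alpha}},\qquad \Xi=\tfrac{m+2}2u^2(H\gamma-A)-2uB,
\end{equation}
for all $\zeta\in\C^\infty(\Sigma)$.

Take $\zeta=\cos(\tau\varphi)$ with $\varphi\in\C^\infty(\Sigma)$ and let $\tau\to\infty$. The right side of the inequality is $O(\tau^{2+\alpha})$. The left side is at least $c\tau^3$ for some $c>0$, unless $\Xi(\nabla\varphi,\nabla\varphi)$ vanishes identically. Since $\varphi$ is arbitrary, $\Xi=0$. Taking the trace and using $\tr B=0$, we find
\[
Hu^2=0\quad\text{on }\Sigma .
\]
This holds for every embedding in $\mathcal U$ and every element of its kernel.

Let $x\in\Sigma$. If $H(x)\ne0$, then $u(x)=0$. If $H(x)=0$, choose $\zeta$ with $\zeta(x)=0$ and $\Delta\zeta(x)\ne0$. Then $H_{g_t}(x)\ne0$ for small $t\neq0$, so $u_t(x)=0$ for these $t$, and $u(x)=0$ by continuity. Thus $u\equiv0$, and \eqref{eq:pointwise} gives $B\equiv0$. This means that $h\in\cO$.
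\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domain}]
An upper semicontinuous function with values in the nonnegative integers is locally constant on an open dense set. Together with Lemma~\ref{le:approx}, this gives an open dense subset of $\Emb(\Omega,M)$ on which \eqref{NK} holds and $\dim\cK$ is locally constant. On that set, Propositions~\ref{pr:domain} and~\ref{pr:cauchy} give
\[
\mathcal N\cong\cK=\cO\cong H^1_c(\Int\Omega;\mathfrak k).
\]
The last assertion follows from Proposition~\ref{pr:cauchy}(3) and Lemma~\ref{le:ift}.
\end{proof}

\section{Removing the topological assumption}\label{se:obstruction}

Throughout this section $n\ge4$, and $g$ is extendable and satisfies \eqref{NK}. We take $M$ as in Section~\ref{se:cauchy}. Our goal is the following proposition.

\begin{proposition}\label{pr:unobstructed}
For every $k$, the metric $g$ is a $\C^{k,\alpha}$ limit of smooth Einstein metrics that have the same Einstein constant, satisfy \eqref{NK}, and have $\cO=0$.
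\end{proposition}

\subsection{The quadratic obstruction}

For a metric $\tilde g$, let $E(\tilde g)$ be the tensor $-\Ric_{\tilde g}+\frac12(R_{\tilde g}-(n-2)\lambda)\tilde g$, with both indices raised and multiplied by the volume density. Up to boundary terms, it is the differential of $\int_\Omega(R_{\tilde g}-(n-2)\lambda)\,dv_{\tilde g}$. Its linearization at $g$ is $P$. Put
\[
\Theta(a,b,c)=\int_\Omega\langle E''(a,b),c\rangle .
\]
If one argument has compact support in $\Int\Omega$, then $\Theta$ is the third derivative of the functional, and so it is symmetric in all three arguments.

Differentiating the identity $E'_{\tilde g}(\Lie_X\tilde g)=\Lie_XE(\tilde g)$ in the direction $w\in\cZ$ gives $E''(\Lie_Xg,w)=-P\Lie_Xw$. Therefore, if $X$ or $h$ has compact support in $\Int\Omega$,
\begin{equation}\label{eq:theta}
\Theta(\Lie_Xg,w,h)=-\int_\Omega\langle\Lie_Xw,Ph\rangle\qquad(w\in\cZ).
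\end{equation}

For $z\in\cO$, define a symmetric bilinear form on $\cZ$ by
\[
q_z(h,w)=\Theta(h,w,z).
\]
The Bianchi identity gives $\Div E''(h,w)=0$ for $h,w\in\cZ$, so $q_z$ does not change when a trivial solution is added to $z$. By Proposition~\ref{pr:cauchy} we may compute $q_z$ with a compactly supported representative of $z$. Then \eqref{eq:theta} shows that $q_z(\Lie_Xg,\cdot)=0$ for all $X$.

\subsection{Runge approximation and a local lemma}

For a closed set $\Omega'\subset\Omega$, write $\|h\|_{\Omega'}^2=\int_{\Omega'}|h|^2+|\nabla h|^2+|\nabla^2h|^2$.

\begin{lemma}\label{le:runge}
Let $V\subset M$ be open, connected and simply connected, with $V\not\subset\Omega$. Let $h$ be smooth on $\Omega$, and suppose that $Ph$ has compact support in $V\cap\Int\Omega$. Then $\inf_{w\in\cZ}\|h-w\|_{\Omega\setminus V}=0$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional that vanishes on $\cZ$ and is bounded by $\|\cdot\|_{\Omega\setminus V}$. By the Hahn--Banach theorem it suffices to show $\ell(h)=0$. Write $\ell=\int_\Omega\langle v,P\,\cdot\,\rangle$ as in Lemma~\ref{le:linear}(3). The functional $\ell$ vanishes on the restriction to $\Omega$ of any tensor compactly supported in $V$. So the extension of $v$ by zero is a weak solution on $V$. It vanishes on the open set $V\setminus\Omega$, and hence has a potential $X$ on $V$ by Lemma~\ref{le:continue}. Since $\Div Ph=0$, we get $\ell(h)=\int\langle\Lie_Xg,Ph\rangle=0$.
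\end{proof}

The next lemma is the only step in the proof of Theorem~\ref{th:main} that uses $n\ge4$. Note that the Lie derivative of a solution along a Killing field is a solution.

\begin{lemma}\label{le:local}
Let $\xi$ be a Killing field near $x\in M$ with $\xi(x)\ne0$. Every neighborhood of $x$ contains a smooth closed ball $\overline{U'}$ carrying a smooth solution $w$ such that $\Lie_\xi w$ has no potential on $U'$.
\end{lemma}

\begin{proof}
Choose coordinates centered at $x$ with $\xi=\partial_1$. Let $U'$ be a small smooth convex domain whose boundary coincides with $\{x_n=0\}$ near $x$, so small that \eqref{NK} holds on it. Near $x$, the flow of $\xi$ consists of isometries preserving $\partial U'$. Hence $\Pi'(\Lie_\xi w)=\Lie_\xi\Pi'w$ there.

The boundary data are sections of a bundle of rank $m(m+1)/2$, on which $\Lie_\xi$ acts as $\partial_1$ in an invariant frame. By Lemma~\ref{le:linear}(1), the data $\Pi'w$ of smooth solutions on $\overline{U'}$ fill a subspace of some finite codimension $c$. So the $j$-jets at $x$ of the sections $\Pi'(\Lie_\xi w)$ form a space of dimension at least
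\[
\tfrac{m(m+1)}2\tbinom{j+m}{m}-c .
\]
If $\Lie_\xi w=\Lie_Xg$ on $U'$, then $X$ is smooth up to the boundary. By \eqref{eq:normal}, $\Pi'(\Lie_Xg)$ is a second-order differential operator on $\partial U'$ applied to $X|_{\partial U'}$. The $j$-jets at $x$ arising in this way form a space of dimension at most
\[
(m+1)\tbinom{j+2+m}{m}.
\]
Since $m\ge3$, the first number exceeds the second for large $j$.
\end{proof}

\subsection{The index of the obstruction}

\begin{proposition}\label{pr:index}
For each nonzero $z\in\cO$, the form $q_z$ is negative definite on subspaces of $\cZ$ of arbitrarily large dimension.
\end{proposition}

\begin{proof}
Write $q=q_z$, and replace $z$ by a compactly supported representative.

\emph{Step 1: two representatives of $z$.} Take two paths as in Proposition~\ref{pr:cauchy}(3). After a homotopy, each is an embedded arc that crosses $\Sigma$ once, transversally. The arcs may meet each other. For $i=1,2$, choose tubular neighborhoods $T_i\Subset T_i'$ of the $i$-th arc that are open balls, with $T_i'\setminus\Omega$ connected. Let $X_i$ be the potential of $z$ on $T_i'$ that vanishes outside $\Omega$. It also vanishes near $\Sigma\cap T_i'$, since it is a Killing field there. Choose $\chi_i\in\C_c^\infty(T_i')$ equal to $1$ on $T_i$, and put
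\[
z_i=z-\Lie_{\chi_iX_i}g,\qquad Y=\chi_2X_2-\chi_1X_1 .
\]
Then $z_1$, $z_2$ and $Y$ have compact support in $\Int\Omega$, the tensor $z_i$ vanishes on $T_i$, and $z_1=z_2+\Lie_Yg$. Near the common endpoint of the arcs, $Y$ is a Killing field $\xi$ that is not identically zero. By Lemma~\ref{le:local}, there are a ball $U'\Subset T_1\cap T_2\cap\Int\Omega$ on which $Y=\xi$, and a solution $w_0$ on $U'$, such that $\Lie_\xi w_0$ has no potential on $U'$. Fix a smooth ball $U\Subset U'$. By Lemma~\ref{le:continue},
\begin{equation}\label{eq:nopot}
\Lie_\xi w_0\ \text{ has no potential on } U .
\end{equation}

Write $\|\cdot\|_i=\|\cdot\|_{\Omega\setminus T_i}$. For all smooth $h$ and $w$ we have $|\Theta(z_i,w,h)|\le C\|w\|_i\|h\|_i$. If $h,w\in\cZ$, then $\Theta(z_i,w,h)=q(w,h)$ for both values of $i$.

\emph{Step 2: a mixed estimate.} Suppose that the proposition fails. Let $e_1,\dots,e_l$ span a maximal negative definite subspace, with $q(e_a,e_b)=-\delta_{ab}$. The form
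\[
q^+(w,h)=q(w,h)+\sum_aq(w,e_a)q(h,e_a)
\]
is positive semidefinite on $\cZ$, and $q^+(h,h)\le C\|h\|_i^2$ for both $i$. The Cauchy--Schwarz inequality for $q^+$ gives
\begin{equation}\label{eq:mixed}
|q(w,h)|\le C\|w\|_2\|h\|_1\qquad(h,w\in\cZ).
\end{equation}

\emph{Step 3: duality.} Fix $w\in\cZ$. By the Hahn--Banach theorem, $q(w,\cdot)$ extends to a functional $\ell$ on all smooth tensors that satisfies the bound \eqref{eq:mixed}. The functional $\Theta(z_2,w,\cdot)-\ell$ vanishes on $\cZ$. By Lemma~\ref{le:linear}(3), it equals $\int_\Omega\langle v,P\,\cdot\,\rangle$ with $\|v\|_{L^2}\le C\|w\|_2$. Adding \eqref{eq:theta} with $X=Y$, we obtain
\[
\Theta(z_1,w,h)-\ell(h)=\int_\Omega\langle v-\Lie_Yw,Ph\rangle\qquad\text{for all smooth }h .
\]
The left side vanishes when $h$ is the restriction of a tensor compactly supported in $T_1$. Thus $v-\Lie_Yw$, extended by zero, is a weak solution on $T_1$ that vanishes on $T_1\setminus\Omega$. By Lemma~\ref{le:continue} it has a potential on $T_1$. Restricting to $U$, we conclude that
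\begin{equation}\label{eq:dist}
\operatorname{dist}_{L^2(U)}\big(\Lie_\xi w,\ \mathcal DH^1(U)\big)\le C\|w\|_2\qquad\text{for all }w\in\cZ .
\end{equation}

\emph{Step 4: contradiction.} Let $\chi\in\C_c^\infty(U')$ equal $1$ near $\overline U$. Then $P(\chi w_0)$ has compact support in $V\cap\Int\Omega$, where $V=T_2\setminus\overline U$ is connected and simply connected. Lemma~\ref{le:runge} provides $w_j\in\cZ$ with $\|w_j\|_2\to0$ and $w_j\to w_0$ in $H^2(U)$. By \eqref{eq:dist}, $\Lie_\xi w_0$ lies in the $L^2(U)$-closure of $\mathcal DH^1(U)$. This subspace is closed by Korn's inequality, which contradicts \eqref{eq:nopot}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We need a regular zero of the quadratic obstruction. The following lemma is a special case of a result in \cite[Chapter 20]{AS}. We include a short proof, which uses B\'ar\'any's exchange argument \cite{Ba}.

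\begin{lemma}\label{le:zero}
Let $q$ be a symmetric bilinear map on a real vector space with values in $\mathbb R^p$. Suppose that $\langle y,q\rangle$ has infinite negative index for every $y\ne0$. Then there is $h$ such that $q(h,h)=0$ and $q(h,\cdot)$ is onto.
\end{lemma}

\begin{proof}
The hypothesis passes to subspaces of finite codimension, and it also gives infinite positive index. By compactness of the sphere, there is a finite set $I_1$ such that each $y\neq0$ satisfies $\langle y,q(h,h)\rangle>0$ for some $h\in I_1$. Passing to $q$-orthogonal complements, we find mutually orthogonal sets $I_1,\dots,I_p$ with this property.

Given $e\in\mathbb R^p$, choose $h_i\in I_i$ so that the convex cone generated by the vectors $q(h_i,h_i)$ is as close to $e$ as possible. Let $e'$ be its nearest point, and suppose $e'\ne e$. Then $e'$ is a nonnegative combination of generators orthogonal to $e-e'$, and by Carath\'eodory's theorem at most $p-1$ of them are needed. Replacing an unused $h_i$ by an element $\tilde h\in I_i$ with $\langle e-e',q(\tilde h,\tilde h)\rangle>0$ decreases the distance, a contradiction. So $e=q(h,h)$ for a linear combination $h$ of the $h_i$.

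Thus $h\mapsto q(h,h)$ is onto on every subspace of finite codimension. Choose successively $2p$ mutually orthogonal vectors whose values are the standard basis vectors and their negatives. Their sum has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:unobstructed}]
We may assume $k\ge3$ and $\cO\ne0$. Regard $z\mapsto q_z$ as a bilinear map $q$ with values in $\cO^*$. Trivial solutions lie in the kernel of $q$, so Proposition~\ref{pr:index} remains true on $\cZ\cap\Ker\beta$. By Lemma~\ref{le:zero}, there are a finite-dimensional subspace $N\subset\cZ\cap\Ker\beta$ and $h_0\in N$ such that $q(h_0,h_0)=0$ and $q(h_0,N)=\cO^*$.

For small $h\in\cX$, put
\[
\Phi(h)=\Ric_{g+h}-\lambda(g+h)+\mathcal D_{g+h}\beta h,
\]
where $\beta$ is taken with respect to $g$. Then $\Phi'(0)=L$. By Lemma~\ref{le:linear}(2) and the implicit function theorem, for small $h\in N$ there is $r(h)\in\cY$, smooth in $h$ and of size $O(|h|^2)$, such that $\Phi(h+r(h))\in\hat\cO$. Define $\kappa(h)\in\cO^*$ by
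\[
\kappa(h)(z)=\int_\Omega\langle\Phi(h+r(h)),\hat z\rangle .
\]
For $h\in N$ we have $\Phi''(h,h)=\Ric''(h,h)$ and $E''(h,h)=-\widehat{\Ric''(h,h)}$. Since $Lr(h)\perp\hat\cO$, it follows that
\[
\kappa(h)=-\tfrac12q(h,h)+O(|h|^3).
\]
The map $(t,h)\mapsto t^{-2}\kappa(th)$ therefore extends smoothly to $t=0$, where $h_0$ is a regular zero. So there are $h_t\to h_0$ in $N$ such that, for small $t\ne0$, $\kappa(th_t)=0$ and $d\kappa$ is onto at $th_t$. Put $h^*=th_t+r(th_t)$ and $g^*=g+h^*$. Then $g^*\to g$ in $\C^{k,\alpha}$ as $t\to0$, and
\[
\Phi(h^*)=0,\qquad \Phi'(h^*):\cX\to\C^{k-2,\alpha}(\Omega)\ \text{ is onto.}
\]

As in Lemma~\ref{le:ift}, the Bianchi identity and \eqref{NK} give $\beta h^*=0$, so $g^*$ is Einstein. It satisfies \eqref{NK} by openness. The tensor $h^*$ solves the quasilinear system $\Phi(h^*)=0$ with $\beta h^*|_\Sigma=0$ and with smooth data $\Pi'h^*\in\Pi'(N)+Q(\cK)$. This is a small perturbation of Anderson's elliptic problem, so $g^*$ is smooth up to $\Sigma$.

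Finally, let $z\in\cO(g^*)$ and $w\in\cX$. Since $\beta h^*=0$, we have $\Phi'(h^*)w=K_{g^*}w+\mathcal D_{g^*}\beta w$. Both terms are orthogonal to $\hat z$, where the hat and the inner product now refer to $g^*$. For the first term this follows from \eqref{eq:green}. For the second it holds because $\hat z$ is divergence-free and $\beta w|_\Sigma=0$. As $\Phi'(h^*)$ is onto, $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:ift}, it suffices to approximate any metric in $\mathcal M^{k,\alpha}_\Lambda(\Omega)$ by smooth Einstein metrics satisfying \eqref{NK} and $\cK=0$. By Lemma~\ref{le:approx} and Proposition~\ref{pr:unobstructed}, it is a limit of smooth ones satisfying \eqref{NK} and $\cO=0$. These two conditions are open in the smooth topology. A second application of Lemma~\ref{le:approx} makes the approximating metrics extendable as well. After an arbitrarily small change of the embedding into the extension, $\dim\cK$ is locally constant, and Proposition~\ref{pr:domain} gives $\cK=\cO=0$.
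\end{proof}

\section{A three-dimensional counterexample}\label{se:example}

\begin{proof}[Proof of Theorem~\ref{th:three}]
By Lemma~\ref{le:approx}, every nonempty open subset of the moduli space contains the class of a smooth metric $g$. Since $n=3$ and $\Omega$ is simply connected, there is an isometric immersion $F$ of $(\Omega,g)$ into the simply connected space form $(S_\Lambda,g_\Lambda)$. Let $\phi_t$ be a nontrivial one-parameter group of isometries of $S_\Lambda$. Let $\chi$ be a smooth function equal to $0$ near $S^2\times\{0\}$ and to $1$ near $S^2\times\{1\}$. For small $t$, the map $F_t(x)=\phi_{t\chi(x)}(F(x))$ is an immersion. The metrics $g_t=F_t^*g_\Lambda$ converge to $g$ and agree with $g$ near $\Sigma$, so $\Pi(g_t)=\Pi(g)$.

Suppose $g_t=\psi^*g$ with $\psi|_\Sigma=\mathrm{Id}$. Then $d\psi=\mathrm{Id}$ along $\Sigma$, and $F_t=\iota\circ F\circ\psi$ for an isometry $\iota$ of $S_\Lambda$. Comparing $1$-jets at a point of $S^2\times\{0\}$ gives $\iota=\mathrm{Id}$. Comparing them at a point of $S^2\times\{1\}$ then gives $\phi_t=\mathrm{Id}$, which is false for small $t\ne0$.
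\end{proof}

\appendix

\section{Ordinary H\"older spaces}

We prove Theorem~\ref{th:holder}. Here $\C^{k,\alpha}$ is the ordinary H\"older space. We use the following results of Anderson, valid for $k\ge5$ and $\pi_1(\Omega,\Sigma)=0$; see \cite[Theorems 1.1 and 1.2, Corollary 2.7]{An08} and \cite[Theorem 2.1, Corollary 2.4]{An10}. \emph{The moduli space is a smooth Banach manifold, locally represented by a smooth submanifold of the space of metrics. The map $\Pi$ is smooth and Fredholm of index zero. A tangent vector satisfying the Cauchy boundary condition is zero.}

The regular points of $\Pi$ form an open set, on which $\Pi$ is a local diffeomorphism. Suppose this set is not dense. Then $\dim\Ker D\Pi$ equals a constant $d>0$ on some nonempty open set $\mathcal U$. By the constant rank theorem we may assume that $\Pi|_{\mathcal U}$ is a submersion, with connected $d$-dimensional fibers, onto a submanifold $\mathcal B$ of codimension $d$.

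\emph{The fibers are affine.} At an Einstein metric, the functional
\[
\mathcal A(g)=\int_\Omega(R_g-(n-2)\lambda)\,dv+\tfrac2m\int_\Sigma H\,d\sigma
\]
has differential $\mathcal A'(h)=-\int_\Sigma\big(\langle\mathring A,h^\intercal\rangle+\tfrac{2(m-1)}mH'(h)\big)\,d\sigma$. Identify a variation of the conformal class with the endomorphism $\gamma^{-1}(h^\intercal)^\circ$, which does not depend on the representative $\gamma$. Then $-\mathcal A'(h)$ is the value on $D\Pi(h)$ of the covector
\[
\varpi(g)=\big(\mathring S\,d\sigma,\ \tfrac{2(m-1)}m\,d\sigma\big).
\]
Hence $\mathcal A$ is constant on the fibers and descends to $\mathcal B$. So the restriction of $\varpi(g)$ to $T_\theta\mathcal B$ is the same for all $g$ in the fiber over $\theta$, and $\varpi$ maps this fiber into an affine space of dimension $d$. By \eqref{eq:Q}, its derivative along the fiber is $h\mapsto Q(h)\,d\sigma$, which is injective. The image of the fiber is therefore open in the affine space, and the annihilator of $T_\theta\mathcal B$ is $Q(\Ker D\Pi)\,d\sigma$.

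\emph{The boundary is scalar-flat.} Let $0\ne h\in\Ker D\Pi$ at $g\in\mathcal U$, and put $v=\frac m2u$ and $\rho=1+sv$. For small $s$, the covector $\varpi(g)+sQ(h)\,d\sigma$ comes from a metric in the same fiber. That metric has induced metric $\rho^{2/m}\gamma$, mean curvature $H$, and trace-free shape operator $\mathring S+sB/\rho$. Its Gauss equation reads
\[
\rho^{-2/m}\Big(R_\Sigma-\tfrac{2(m-1)}m\frac{s\Delta v}\rho+\tfrac{(m-1)(m+2)}{m^2}\frac{s^2|\nabla v|^2}{\rho^2}\Big)=R_\Sigma-\frac{2s\langle A,B\rangle}\rho-\frac{s^2|B|^2}{\rho^2}.
\]
At each point of $\Sigma$ this identity is analytic in $s$, so it persists as long as $\rho>0$. Where $v\ne0$, letting $\rho\to0$ shows that $\nabla v=0$. Thus $v$ is constant. If $v=0$, the identity gives $B=0$ and so $h=0$, which is excluded. Hence $v\ne0$. Letting $\rho\to0$ again gives $B=0$, and then $R_\Sigma=0$.

\emph{Contradiction.} We have shown that $R_\Sigma\equiv0$ throughout $\mathcal U$, and that every nonzero annihilator of $T_\theta\mathcal B$ has nonzero second component. By the latter fact, every trace-free $\tau\in\C^{k,\alpha}(\Sigma)$ equals $(h^\intercal)^\circ$ for some tangent vector $h$ to $\mathcal U$. Integrating $R_\Sigma'(h^\intercal)=0$ gives $\int_\Sigma\langle\Ric_\gamma,\tau\rangle=0$. So $\gamma$ is Ricci-flat throughout $\mathcal U$, and in particular it is smooth in harmonic coordinates.

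Now let $\tau$ be trace-free and divergence-free, and choose a tangent vector with $h^\intercal=\tau+f\gamma$. The equation $R_\Sigma'(h^\intercal)=0$ shows that $f$ is constant. Then $\Ric_\gamma'(h^\intercal)=0$ says that $\tau$ lies in the kernel of the Lichnerowicz Laplacian, which is finite-dimensional. But on a closed manifold of dimension $m\ge3$, the trace-free and divergence-free tensors form an infinite-dimensional space \cite{BEM}. This contradiction proves Theorem~\ref{th:holder}.\qed

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control theory from the geometric viewpoint}, Encyclopaedia Math. Sci. 87, Springer, 2004.

\bibitem{AH} Z.~An and L.-H. Huang, \emph{Local structure theory of Einstein manifolds with boundary}, arXiv:2405.17577, version of May 2024.

\bibitem{An08} M.~T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

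\bibitem{An10} M.~T. Anderson, \emph{Extension of symmetries on Einstein manifolds with boundary}, Selecta Math. \textbf{16} (2010), 343--375.

\bibitem{AMM} J.~M. Arms, J.~E. Marsden and V.~Moncrief, \emph{The structure of the space of solutions of Einstein's equations. II}, Ann. Physics \textbf{144} (1982), 81--106.

\bibitem{Ba} I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BEM} J.-P. Bourguignon, D.~G. Ebin and J.~E. Marsden, \emph{Sur le noyau des op\'erateurs pseudo-diff\'erentiels \`a symbole surjectif et non injectif}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976), 867--870.

\bibitem{DK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem{He} D.~Henry, \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}, London Math. Soc. Lecture Note Ser. 318, Cambridge Univ. Press, 2005.

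\bibitem{Lax} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{Le} R.~Leder, \emph{Cohomology for linearized Ricci curvature}, arXiv:2510.12797.

\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{No} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\end{thebibliography}

\end{document}
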